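# Optimal Coherence of Multi-Agent Networks with Static Local Feedback and Mistuned Gains

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper treats a network of $n$th-order integrators on the torus $\mathbb Z_N^d$, with white disturbances and static, local, relative feedback. Bamieh, Jovanović, Mitra and Patterson asked whether spatially varying (mistuned) gains can improve their scaling laws for the disagreement variance. We construct gains that improve every unbounded case of these laws while keeping the gains and the control variance bounded. The order obtained is optimal whenever $d\ne 2n-1$. For consensus on a ring, the variance falls from order $N$ to order $\log^2N$, and we prove that this order is optimal too.

**Keywords:** Multi-agent systems, consensus, network coherence, mistuning, fundamental limitations.

## 1. Introduction

Large networks governed by neighbor rules have received much attention, and a basic concern is how well they hold together under persistent noise. Bamieh, Jovanović, Mitra, and Patterson (2012) measured this *coherence* by the variance of an agent's deviation from the network average. They considered consensus ($n=1$) and vehicle formations ($n=2$) on $\mathbb Z_N^d$. For static, local, relative feedback that is spatially invariant, reflection symmetric and of bounded control effort, they showed that the best variance has order $N^{2n-d}$ if $d<2n$ and $\log N$ if $d=2n$. Tegling, Mitra, Sandberg, and Bamieh (2019) obtained the same laws for spatially invariant controllers with one internal state per agent.

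Agents need not use identical gains, however. Barooah, Mehta, and Hespanha (2009) showed that mistuning enlarges the stability margin of a platoon, and Bamieh *et al.* (2012) left open whether it improves the scaling of coherence. The closest result known to us is that of Lin, Fardad, and Jovanović (2012), who studied nearest-neighbor gains on a line with a reference vehicle. For first-order agents with bounded control effort their designs give order $\sqrt N$. Their numerically optimized gains give order $N^{1/4}$, but with growing effort. These works do not determine how much mistuning can achieve.

Here we address that question with a design that partly resembles that of Hong, Hu, and Gao (2006), who placed an integrator, driven by neighbor disagreements, in each agent's loop. Static feedback has no integrator to offer, so we store the integrator states in the gaps between nearby agents and tune their time constants to all dyadic scales. The resulting variance is $O(N^{2n-1-d})$ for $d<2n-1$, $O(\log^{2n}N)$ for $d=2n-1$, and bounded for $d\ge 2n$. In particular, planar consensus networks can be fully coherent with no controller memory and no message exchange. The first and third orders are optimal. For $n=d=1$ we prove a matching lower bound of order $\log^2N$, which also holds when the gains are stable filters of any order. For $n\ge2$ and $d=2n-1$, the exact power of the logarithm remains open.

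Several ingredients are borrowed. Spreading relaxation times over many scales is a standard model of seismic attenuation (Liu, Anderson, & Kanamori, 1976). The passage from first to higher order is the serial consensus of Hansson and Tegling (2023). A probabilistic relative of our planar result is the transience of walks on randomly oriented lattices (Campanino & Petritis, 2003).

## 2. Problem Formulation

The agents occupy the $M=N^d$ vertices of $\mathbb Z_N^d$, with graph distance $\operatorname{dist}(i,j)$. Let $\mathbf 1$ be the vector of ones and $\Pi=I-\mathbf 1\mathbf 1^T/M$. We write $\|\cdot\|$ for the Euclidean or operator norm, $\|\cdot\|_F$ for the Frobenius norm, and $\mu_1\ge\mu_2\ge\cdots$ for singular values. A transfer matrix is called *stable* if it is real, rational, proper and has no pole in $\operatorname{Re}s\ge0$. The letters $c,C$ denote positive constants independent of $N$, which may change from line to line.

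Two known facts will be needed. The first follows from the Smith form over the ring of stable functions and spectral factorization (Vidyasagar, 1985).

**Lemma 1.** *Every subspace of $\mathbb R(s)^b$ has a stable basis matrix $\Theta$ that has a stable left inverse and satisfies $\Theta(\mathrm i\omega)^*\Theta(\mathrm i\omega)=I$ for all real $\omega$.*

The second is the Poisson inequality for a strip, as used by Hirschman (1952).

**Lemma 2.** *Let $\varphi$ be subharmonic near the strip $0\le\operatorname{Re}s\le2\sigma$ and bounded above on it. Let $\xi$ have density $\frac12\operatorname{sech}(\pi\xi/2)$, so that $\mathbb E\xi^2=1$. Then*
$$
\varphi(\sigma+\mathrm i\omega)\le\tfrac12\mathbb E\,\varphi\big(\mathrm i(\omega+\sigma\xi)\big)+\tfrac12\mathbb E\,\varphi\big(2\sigma+\mathrm i(\omega+\sigma\xi)\big).
$$

The agents obey
$$
x_i^{(n)}=u_i+w_i,\qquad x_i\in\mathbb R,\quad i\in\mathbb Z_N^d, \tag{1}
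$$
where the $w_i$ are independent white noises of unit intensity. A static feedback
$$
u=-\sum_{l=0}^{n-1}K_l\,x^{(l)} \tag{2}
$$
is *admissible* with range $\rho$ and gain $\bar k$ if, for every $l$,
$$
K_l\mathbf 1=0,\qquad (K_l)_{ij}=0\ \text{ when }\operatorname{dist}(i,j)>\rho,\qquad |(K_l)_{ij}|\le\bar k. \tag{3}
$$
The first condition means that only relative measurements are used. The entries may have either sign and may depend on the site and on $N$, whereas $\rho$ and $\bar k$ are fixed. If $g(t)$ is the impulse response from $w$ to $x$, the disagreement variance from zero initial state is
$$
V=\lim_{t\to\infty}\frac1M\mathbb E\|\Pi x(t)\|^2=\frac1M\int_0^\infty\|\Pi g(t)\|_F^2\,dt\in[0,\infty]. \tag{4}
$$
The problem is to find the least order of $V$ as $N\to\infty$.

Our design is built from one $N\times N$ matrix $L$. Let $N\ge6$, and define $J$ by $3\cdot2^J\le N<6\cdot2^J$. Divide a ring of $N$ agents into $2^J$ consecutive cells, cell $i$ having $m_i\in\{3,\dots,6\}$ agents. In each cell, fix an orthonormal basis whose first vector is constant.

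For $x\in\mathbb C^N$, let $p_i$ be the mean of $x$ over cell $i$. For $i<2^J$, let $v_i$ and $z_i$ be its second and third coordinates in that cell. Collect all remaining coordinates along nonconstant basis vectors in $y$. Then
$$
\|x\|^2=\sum_i m_i|p_i|^2+\|v\|^2+\|z\|^2+\|y\|^2,
$$
and $v,z,y$ are combinations of gaps inside a cell. Put $(\nabla p)_i=p_{i+1}-p_i$ for $1\le i<2^J$. Thus $(\nabla^Tv)_i=v_{i-1}-v_i$, with $v_0=v_{2^J}=0$.

For $0\le j<J$, let $\mathcal E_j$ be the set of odd multiples of $2^j$ below $2^J$, and let $\mathcal E_J=\emptyset$. Define
$$
\alpha=\min\Big\{2,\frac{2n}{d+1}\Big\},\qquad Z=\sum_{j=0}^{J-1}2^{j(1-1/\alpha)},\qquad \delta_j=\frac{2^{j(1-1/\alpha)}}{Z},\qquad \tau=Z\,2^{J/\alpha}.
$$
Note that $\sum_j\delta_j=1$, $Z\ge1$ and $\tau\ge2^{J-1}$. The mistuning enters through
$$
b_i=\sqrt{\delta_j},\qquad \gamma_i=2^{-j/2},\qquad r_i=b_iv_i-\gamma_iz_i,\qquad i\in\mathcal E_j .
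$$
The matrix $L$ is defined by letting $\dot x=-Lx$ consist of three parts:

- a neighbor rule for the cell means,
$$
m_i\dot p_i=\big(\nabla^T(v-\nabla p)\big)_i; \tag{5}
$$
- an integrator of the neighbor disagreements,
$$
\dot v_i=-(\nabla p)_i-(\nabla\nabla^Tv)_i-b_ir_i; \tag{6}
$$
- a mistuned relaxation, together with damping of the unused coordinates,
$$
\dot z_i=\gamma_ir_i,\qquad \dot y=-y. \tag{7}
$$

If the last two terms of (6) are dropped, the pair $(p,\nabla^Tv)$ has the controller and estimator structure of Hong *et al.* (2006), without a leader. Here, however, all these variables are combinations of agent positions, so $L$ is a static gain. It has range at most $11$ and entries bounded by an absolute constant, and $L\mathbf 1=0$.

Let $S$ be the reflection that changes the signs of $v$ and $z$. From (5)–(7), $SL$ is symmetric, so $L^T=SLS$ and $L^T\mathbf 1=0$. Moreover,
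$$
\mathcal D(x):=\operatorname{Re}x^*Lx=\|\nabla p\|^2+\|\nabla^Tv\|^2+\|r\|^2+\|y\|^2,\qquad \|Lx\|^2+\|L^Tx\|^2\le C\mathcal D(x). \tag{8}
$$

On $\mathbb Z_N^d$, let $L_d$ be the Kronecker sum of $d$ copies of $L$. We choose (2) so that the closed loop is
$$
\prod_{k=1}^n\Big(\frac{d}{dt}+kL_d\Big)x=w. \tag{9}
$$
Each $K_l$ is then a constant multiple of $L_d^{\,n-l}$. Hence this feedback is admissible, with range $11n$ and a gain that depends only on $n$ and $d$.

## 3. Main Results

We first estimate the variance of (9), and then turn to lower bounds for arbitrary admissible feedback.

The subspace $\mathbf 1^\perp$ is invariant under $L$. Let $R(s)$ and $P_t$ denote $(sI+L)^{-1}$ and $e^{-Lt}$ on this subspace. By (8), $\|P_t\|\le1$ and $\|R(s)\|\le1/\operatorname{Re}s$ for $\operatorname{Re}s>0$.

**Lemma 3.** *The matrix $R(\mathrm i\omega)$ exists for all real $\omega$, and*
$$
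\mu_k(R(0))\le CN/k,\qquad 1\le k<N, \tag{10}
$$
$$
\|R(\mathrm i\omega)\|\le\begin{cases}C\min\{\tau,\ Z|\omega|^{-1/\alpha}\},&|\omega|\le1,\\ C/|\omega|,&|\omega|>1.\end{cases} \tag{11}
$$

Proof: For $x\in\mathbb C^N$ and $0\le j\le J$, put $Q_j=2^j\mathcal D(x)+4^j\|Lx\|^2$. Let $\phi=v-\nabla p$, with $\phi_0=\phi_{2^J}=0$. By (5) and (8), $\|\nabla^T\phi\|^2\le6\|Lx\|^2$ and $\|\phi-v\|^2\le\mathcal D(x)$.

For $j<J$, the intervals $(i-2^j,i+2^j]$, $i\in\mathcal E_j$, partition $\{1,\dots,2^J\}$. Let $\phi^{(j)}$ equal $\phi_i$ on the interval around $i$, and let $\phi^{(J)}=0$. The Cauchy–Schwarz inequality gives $\|\phi-\phi^{(j)}\|^2\le2\cdot4^j\|\nabla^T\phi\|^2$. Consequently,
$$
\Big|\,\|v\|-\Big(2^{j+1}\sum_{i\in\mathcal E_j}|v_i|^2\Big)^{1/2}\Big|^2\le CQ_j,\qquad 0\le j\le J. \tag{12}
$$
For $i\in\mathcal E_l$ we have $|z_i|^2\le2^{l+1}(\delta_l|v_i|^2+|r_i|^2)$. Applying (12) at each level $l<j$ and using $\sum_l\delta_l=1$, we get
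$$
\sum_{l<j}\sum_{i\in\mathcal E_l}|z_i|^2\le C(\|v\|^2+Q_j).
$$
Together with (12) at level $j$, this yields
$$
\|v\|^2+\|z\|^2\le C\Big(2^j\sum_{i\in\mathcal E_j}|v_i|^2+\sum_{l\ge j}\sum_{i\in\mathcal E_l}|z_i|^2+Q_j\Big). \tag{13}
$$

To prove (10), group the cells into consecutive blocks of $2^j$. Let $W_j$ be the subspace on which the two sums in (13) vanish and $\sum m_ip_i=0$ over each block. Its codimension is at most $3\cdot2^{J-j}$. Also $W_j\subset\mathbf 1^\perp$ and $W_J=\mathbf 1^\perp$.

Put $\psi=p+\nabla^Tv$, and let $v',z'$ be the $v$- and $z$-coordinates of $Lx$. By (6) and (7),
$$
(\nabla\psi)_i=v_i'+(b_i/\gamma_i)z_i'.
$$
Among the indices $i$ for which cells $i$ and $i+1$ both lie in a given block, $2^{j-l-1}$ belong to $\mathcal E_l$ for each $l<j$, and there are no others. Hence $\sum(b_i/\gamma_i)^2\le2^{j-1}$ over these indices. The squared oscillation of $\psi$ on the block is therefore at most $2^{j+1}\sum(|v_i'|^2+|z_i'|^2)$.

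A weighted mean minimizes the weighted squared deviation. So for $x\in W_j$,
$$
\sum_im_i|p_i|^2\le C\big(4^j\|Lx\|^2+\|\nabla^Tv\|^2\big)\le CQ_j .
$$
With (8) and (13), this gives $\|x\|^2\le CQ_j$. Since $\mathcal D(x)\le\|x\|\|Lx\|$, there is a constant $C_1\ge 1$ such that
$$
\|x\|\le C_12^j\|Lx\|,\qquad x\in W_j .
$$
Thus $\|R(0)\|\le C_12^J$. By the min–max principle, $\mu_k(R(0))\le C_12^j$ whenever $k>3\cdot2^{J-j}$. This proves (10).

For (11) it suffices to take $\omega>0$. Let $(\mathrm i\omega I+L)x=f$ with $x\perp\mathbf 1$, so that $\mathcal D(x)\le\|x\|\|f\|$. Let $\kappa\le1/(2C_1)$ be a small constant, to be fixed below.

If $\omega\le\kappa2^{-J}$, a Neumann series gives $\|R(\mathrm i\omega)\|\le2C_12^J\le C\tau$. If $\omega>\kappa$, then (8) gives $\omega\|x\|\le\|f\|+C(\|x\|\|f\|)^{1/2}$, and so $\|x\|\le C_\kappa\|f\|/\omega$. In both ranges (11) follows.

Otherwise $\kappa/2<2^j\omega\le\kappa$ for some $0\le j<J$. Since $x^*SLx$ is real, $\operatorname{Im}x^*Sf=\omega\,x^*Sx$, and hence
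$$
\|x\|^2\le2(\|v\|^2+\|z\|^2)+\|x\|\|f\|/\omega. \tag{14}
$$
The $z$-coordinates of $f$ are $\mathrm i\omega z_i-\gamma_ir_i$. Therefore
$$
\sum_{l\ge j}\sum_{i\in\mathcal E_l}|z_i|^2\le C_\kappa\big(2^j\mathcal D(x)+4^j\|f\|^2\big).
$$
Using $b_iv_i=r_i+\gamma_iz_i$ on $\mathcal E_j$, we also get
$$
2^j\sum_{i\in\mathcal E_j}|v_i|^2\le C_\kappa\delta_j^{-1}\big(2^j\mathcal D(x)+4^j\|f\|^2\big).
$$
Finally, $Q_j\le2^j\mathcal D(x)+2\kappa^2\|x\|^2+2\cdot4^j\|f\|^2$. Insert these three bounds in (13) and (14), and put $\tau_j=2^j/\delta_j=Z2^{j/\alpha}$. Then
$$
\|x\|^2\le C\kappa^2\|x\|^2+C_\kappa\big(\tau_j\|x\|\|f\|+\tau_j^2\|f\|^2\big),
$$
where $C$ does not depend on $\kappa$. Fix $\kappa$ with $C\kappa^2\le1/2$. We obtain $\|x\|\le C\tau_j\|f\|$, and $\tau_j\le\min\{\tau,Z\omega^{-1/\alpha}\}$. ∎

The next lemma transfers these estimates to the time domain, by a Plancherel argument familiar from semigroup theory (Borichev & Tomilov, 2010). Let $\theta(t)$ equal $1$ for $t\le Z$, $(Z/t)^\alpha$ for $Z\le t\le\tau$, and $2^{-J}$ for $t\ge\tau$.

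**Lemma 4.** *For all $t\ge0$, $\ \|P_t\|_F^2\le CN\theta(t)e^{-ct/\tau}$.*

Proof: Let $(Y,k)$ be $(I,1)$ or $(L,2)$, and let $x\perp\mathbf 1$ and $t>0$. The Laplace transform of $a\mapsto a^kYP_ax$ is $k!\,YR(s)^k\cdot R(s)x$. Plancherel's theorem on the line $\operatorname{Re}s=1/t$ gives
$$
\int_0^\infty a^{2k}e^{-2a/t}\|YP_ax\|^2da\le(k!)^2\sup_{\operatorname{Re}s=1/t}\|YR(s)^k\|^2\cdot\frac t2\|x\|^2 .
$$
Since $\|YP_ax\|$ is nonincreasing in $a$,
$$
t^k\|YP_t\|\le C\sup_{\operatorname{Re}s=1/t}\|YR(s)^k\|. \tag{15}
$$
For $s=1/t+\mathrm i\omega$, the resolvent identity gives $\|R(s)\|\le\min\{t,2\|R(\mathrm i\omega)\|\}$.

With $(Y,k)=(I,1)$, (11) and (15) give $\|P_t\|\le C\tau/t$. By the semigroup property, $\|P_t\|\le2e^{-ct/\tau}$.

With $(Y,k)=(L,2)$, use $LR^2=R-sR^2$ and $\min\{a,b\}^2\le a^{2-\alpha}b^\alpha$. By (11),
$$
\|LR(s)^2\|\le2t+|\omega|\,\|R(s)\|^2\le C(t+t^{2-\alpha}Z^\alpha).
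$$
Hence $\|LP_t\|\le C(1/t+(Z/t)^\alpha)$. On $[Z,\tau]$ we have $1/t\le2(Z/t)^\alpha$, because this holds at both endpoints. As $\|LP_t\|$ is nonincreasing and $\|L\|\le C$, it follows that $\|LP_t\|\le C\theta(t)$ for all $t$.

Finally, $P_t=(LP_t)R(0)$, so (10) gives
$$
\|P_t\|_F^2\le\sum_{k\ge1}\min\{\|P_t\|,\ CN\|LP_t\|/k\}^2\le CN\|P_t\|\,\|LP_t\|,
$$
and the lemma follows. ∎

**Theorem 1.** *Fix $n,d\ge1$. For every $N\ge6$, the closed loop (9) reaches consensus exponentially when $w=0$. Under white disturbances, $\mathbb Eu_i(t)^2\le C$ for every agent and all $t$, and*
$$
V\le C\begin{cases}N^{2n-1-d},&d<2n-1,\\ \log^{2n}N,&d=2n-1,\\ 1,&d\ge2n.\end{cases} \tag{16}
$$

Proof: The matrix $e^{-L_dt}$ is the $d$th Kronecker power of $e^{-Lt}$. Since $N\theta\ge1$, Lemma 4 gives
$$
\|\Pi e^{-L_dt}\|_F^2=(1+\|P_t\|_F^2)^d-1\le CM\theta(t)^de^{-ct/\tau}.
$$
In particular, $-L_d$ is Hurwitz on $\mathbf 1^\perp$, which proves the first assertion.

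The impulse response of (9) is the convolution of the functions $e^{-kL_dt}$, $k=1,\dots,n$. It is thus an integral of matrices $e^{-L_da}$ with $a\ge t$, over a simplex of volume $t^{n-1}/(n-1)!$. Hence $\|\Pi g(t)\|_F\le t^{n-1}\|\Pi e^{-L_dt}\|_F$. Splitting the integral (4) at the times $Z2^{j/\alpha}$ gives
$$
V\le C\int_0^\infty t^{2n-2}\theta(t)^de^{-ct/\tau}dt\le CZ^{2n-1}\sum_{j=0}^J2^{j((2n-1)/\alpha-d)}.
$$
There are three cases.

- If $d<2n-1$, then $1<\alpha<(2n-1)/d$. So $Z\le CN^{1-1/\alpha}$ and the sum is at most $CN^{(2n-1)/\alpha-d}$.
- If $d=2n-1$, then $\alpha=1$, $Z=J$, and the sum is $J+1$.
- If $d\ge2n$, then $(2n-1)/d<\alpha<1$, and both $Z$ and the sum are bounded.

This proves (16).

By partial fractions, the transfer matrix from $w$ to $u$ is
$$
s^n\prod_{k=1}^n(sI+kL_d)^{-1}-I=\sum_{k=1}^nc_kL_d(sI+kL_d)^{-1},
$$
with real $c_k$ depending only on $n$. Applying (8) in each coordinate direction gives $\|L_d^Tx\|^2\le C\,x^TL_dx$ for real $x$. Thus every solution of $\dot x=-kL_d^Tx$ satisfies $\int_0^\infty\|L_d^Tx\|^2dt\le C\|x(0)\|^2$. Taking $x(0)$ to be the $i$th unit vector bounds the variance of $u_i$. ∎

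We next ask whether other gains can do better. Away from the critical dimension, the usual finite-speed estimate (Lieb & Robinson, 1972) is enough.

**Lemma 5.** *Fix $n,d,\rho,\bar k$. There is $c>0$ such that, for large $N$, every admissible feedback has $V\ge c\int_1^{cN}t^{2n-2-d}dt$.*

Proof: The norm $\max_i\sum_je^{\operatorname{dist}(i,j)}\|A_{ij}\|$ on block matrices is submultiplicative. By (3), the closed-loop state matrix has norm at most some constant $a_0$. Hence $\sum_je^{\operatorname{dist}(i,j)}|g_{ij}(t)|\le e^{a_0t}$. For a suitable constant $a$ and all $t\ge1$,
$$
\sum_{j:\,\operatorname{dist}(i,j)>at}|g_{ij}(t)|\le\frac1{4(n-1)!},\qquad \sum_jg_{ij}(t)=\frac{t^{n-1}}{(n-1)!},
$$
where the equality comes from $K_l\mathbf 1=0$.

Let $g_i$ be row $i$ of $g$, and suppose $\operatorname{dist}(i,i')>2at$. The entries of $g_i-g_{i'}$ within distance $at$ of $i$ then sum to at least $t^{n-1}/(2(n-1)!)$. There are at most $Ct^d$ of them, so $\|g_i-g_{i'}\|^2\ge ct^{2n-2-d}$. Now
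$$
V=\frac1{2M^2}\sum_{i,i'}\int_0^\infty\|g_i-g_{i'}\|^2dt,
$$
and at least a third of all pairs are more than $N/4$ apart. ∎

Thus (16) is optimal for $d\ne2n-1$. For consensus on a ring, Lemma 5 gives only $\log N$. The missing logarithm arises because all scales must share a bounded number of channels across each cut of the ring. The next lemma quantifies this. Its proof combines Lemma 2 with products of singular values, a combination also used for trace inequalities by Hiai, König, and Tomamichel (2017).

Let $T_j(s)$ and $o_j(s)$, $j\in\mathbb Z$, be stable matrices of sizes $q\times q$ and $1\times q$. Assume that they are $N$-periodic in $j$ and that
$$
T_j^*T_j+o_j^*o_j\le I\qquad\text{for }\operatorname{Re}s\ge0. \tag{17}
$$
Put $T_{i,\ell}=T_{i-\ell}\cdots T_{i-1}$. Let $O_{i,\ell}$ be the $\ell\times q$ matrix with rows $o_jT_{j+1}\cdots T_{i-1}$, $i-\ell\le j<i$. By induction,
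$$
T_{i,\ell}^*T_{i,\ell}+O_{i,\ell}^*O_{i,\ell}\le I. \tag{18}
$$
Define
$$
B_{i,l}(s)=\|O_{i-2^l,\,2^l}(s)\,T_{i,2^l}(s)\|_F .
$$
Take any $\sigma_0>0$ and independent copies $\xi_0,\xi_1,\dots$ of the variable in Lemma 2, and set
$$
\sigma_k=2^k\sigma_0,\qquad s_k=\sigma_k+\mathrm i\sum_{l<k}\sigma_l\xi_l .
$$
We write $\mathbb E_k$ for expectation given $s_k$, and $\mathsf A$ for expectation combined with averaging over one period of $i$.

**Lemma 6.** *For every integer $h\ge0$, $\ \sum_{k=0}^h\mathsf A\big[B_{i,h-k}(s_k)^2\big]\le13q$.*

Proof: We start with a scalar inequality. Let $t(s)\not\equiv0$ be a stable function and $D(s)$ a stable matrix. Put $U=-\log|t|$ and $\Delta=\frac14\|D\|_F^2$, and suppose $U\ge2\Delta$ on $\operatorname{Re}s\ge0$. The function
$$
\log|t(s)|+\tfrac12\big\|2^{-s/(2\sigma_k)}D(s)\big\|_F^2
$$
is subharmonic and nonpositive there. Lemma 2 gives
$$
(U-\Delta)(s_k)\ge\tfrac12\mathbb E_k\big(U-\tfrac12\Delta\big)(s_{k+1})=\tfrac14\mathbb E_kU(s_{k+1})+\tfrac14\mathbb E_k(U-\Delta)(s_{k+1}).
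$$
Since $U-\Delta\ge0$, iteration yields
$$
U(s_k)-\Delta(s_k)\ge\sum_{\nu\ge1}4^{-\nu}\,\mathbb E_kU(s_{k+\nu}). \tag{19}
$$

For $0\le k\le h$, put $\ell_k=2^{h-k}$ and
$$
a_k=\mathsf A\|T_{i,\ell_k}(s_k)\|_F^2\in[0,q],\qquad \beta_k=\mathsf A\|O_{i,\ell_k}(s_k)T_{i,\ell_k}(s_k)^*\|_F^2 .
$$
Put $a_k=q$ for $k>h$. We first show that $\sum_k\beta_k\le4q$.

For a $q\times q$ contraction $A$ and $\lambda>0$, let
$$
\Phi_\lambda(A)=\sum_{a=1}^q\min\{-\log\mu_a(A),\lambda\}.
$$
Direct integration shows that $\int_0^\infty\Phi_\lambda(A)\,4e^{-2\lambda}d\lambda=q-\|A\|_F^2$.

Fix $i$, $k$ and $s_k$, and abbreviate $T=T_{i,\ell_k}$ and $O=O_{i,\ell_k}$. Choose orthonormal bases with $T(s_k)e_a=\mu_ae_a'$. Let $m$ be the number of $\mu_a$ that exceed $e^{-\lambda}$, and let $X=(e_1,\dots,e_m)$ and $Y=(e_1',\dots,e_m')$. Take
$$
t(s)=\det\big(Y^*T(s)X\big),\qquad D(s)=O(s)X,
$$
with $t=1$ and $D=0$ if $m=0$. These functions may have complex coefficients, which does not affect the proof of (19). By (18), $|t|^2\le\det(I-D^*D)\le e^{-\|D\|_F^2}$, so (19) applies. Moreover,
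$$
U(s_k)+(q-m)\lambda=\Phi_\lambda(T(s_k)).
$$

If $k+\nu\le h$, then $T$ is a product of $2^\nu$ factors $T'$ of length $\ell_{k+\nu}$. The product of the $m$ largest singular values is submultiplicative, so $|t|\le\prod_{T'}\mu_1(T')\cdots\mu_m(T')$. Therefore
$$
2^{-\nu}U(s)+(q-m)\lambda\ \ge\ 2^{-\nu}\sum_{T'}\Phi_\lambda(T'(s)).
$$
If $k+\nu>h$, the left side is still nonnegative. Adding $(q-m)\lambda=\sum_{\nu\ge1}2^{-\nu}(q-m)\lambda$ to (19), we obtain
$$
\Phi_\lambda(T(s_k))-\frac14\sum_{a:\,\mu_a>e^{-\lambda}}\|O(s_k)e_a\|^2\ \ge\ \sum_{\nu=1}^{h-k}4^{-\nu}\sum_{T'}\mathbb E_k\Phi_\lambda(T'(s_{k+\nu})).
$$
Integrate against $4e^{-2\lambda}d\lambda$. The subtracted term becomes $\frac12\sum_a\mu_a^2\|Oe_a\|^2=\frac12\|OT^*\|_F^2$. Applying $\mathsf A$ then gives
$$
q-a_k-\tfrac12\beta_k\ge\sum_{\nu\ge1}2^{-\nu}(q-a_{k+\nu}).
$$
Since $\sum_{k=0}^h(a_{k+\nu}-a_k)\le\nu q$,
$$
\sum_{k=0}^h\beta_k\le2\sum_{\nu\ge1}2^{-\nu}\nu q=4q. \tag{20}
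$$

It remains to compare adjacent intervals. Let $k<h$, keep the same bases, and put $t_a(s)=e_a'^*T(s)e_a$. As $|t_a|\le1$, Lemma 2 for $\log|t_a|$ and Jensen's inequality give $\mu_a^2\le\mathbb E_k|t_a(s_{k+1})|$. Summing over $a$,
$$
\|T(s_k)\|_F^2\le\mathbb E_k\|T(s_{k+1})\|_{\rm tr},
$$
where $\|\cdot\|_{\rm tr}$ is the trace norm.

Write $\ell=\ell_{k+1}$, $T'=T_{i,\ell}$, $T''=T_{i-\ell,\ell}$ and $O''=O_{i-\ell,\ell}$, all evaluated at $s_{k+1}$. Then $T(s_{k+1})=T''T'$, and for a suitable unitary matrix $W$,
$$
\|T''T'\|_{\rm tr}=\operatorname{Re}\operatorname{tr}(W^*T''T')=\tfrac12\big(\|T'\|_F^2+\|T''\|_F^2-\|T'-T''^*W\|_F^2\big).
$$
Thus $\mathsf A\|T'-T''^*W\|_F^2\le2(a_{k+1}-a_k)$. Since $\|O''\|\le1$,
$$
\|O''T'\|_F^2\le2\|O''T''^*\|_F^2+2\|T'-T''^*W\|_F^2 .
$$
Hence
$$
\mathsf A\big[B_{i,h-k-1}(s_{k+1})^2\big]\le2\beta_{k+1}+4(a_{k+1}-a_k).
$$
By (20), these terms sum to at most $12q$. The remaining term, $\mathsf A[B_{i,h}(s_0)^2]$, is at most $q$. ∎

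We state the lower bound for an extended class, in which each gain may be a filter. This is the transfer-function notion of locality in Jensen and Bamieh (2020).

**Theorem 2.** *Let $n=d=1$, and fix $\rho$ and $\bar k$. Let $u=-K(s)x$, where $K(s)$ is stable, of any order, and satisfies (3) at every $s$ with $\operatorname{Re}s\ge0$. There are $c>0$ and $N_0$, depending only on $\rho$ and $\bar k$, such that*
$$
V\ge c\log^2N\qquad\text{for }N\ge N_0 .
$$
*In particular, this holds for every admissible static feedback.*

Proof: Assume $V<\infty$, and let $G=(sI+K)^{-1}$. Then $\Pi G$ is stable and strictly proper, and $\|\Pi G\|_{H_2}^2=NV$. Some row of $\Pi G$ has squared $H_2$ norm at most $V$. Number the agents $0,\dots,N-1$ around the ring so that this is row $0$. Let $H$ have rows $H_i=G_i-G_0$. Since the rows of $\Pi G$ sum to zero,
$$
\sum_i\|H_i\|_{H_2}^2\le2NV. \tag{21}
$$

Partition $A=sI+K$ and $G$ according to the index sets $\{j<b\}$ and $\{j\ge b\}$. The block $A_{21}$ has at most $2\rho$ nonzero rows, and $G_{21}=-A_{22}^{-1}A_{21}G_{11}$. The same reasoning applies to $G_{12}$. Hence both off-diagonal blocks of $H$ have rank at most $q=2\rho+1$ over $\mathbb R(s)$.

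We now realize $H$ as a cascade, following the construction for constant matrices in Dewilde and van der Veen (1998). Let $\mathcal H_b\subset\mathbb R(s)^b$ be spanned by the column vectors $(H_{ij})_{j<b}$, $i\ge b$, with $\mathcal H_0$ and $\mathcal H_N$ trivial. Let $\Theta_b$ be its basis matrix from Lemma 1. Deleting the last coordinate maps $\mathcal H_{b+1}$ into $\mathcal H_b$, so
$$
\Theta_{b+1}=\begin{pmatrix}\Theta_bT_b\\ o_b\end{pmatrix},\qquad (H_{ij})_{j<i}=\Theta_if_i .
$$
Here $T_b$, $o_b$ and $f_i$ are stable, because the $\Theta_b$ have stable left inverses. On the imaginary axis,
$$
T_b^*T_b+o_b^*o_b=I,\qquad \|f_i\|^2=\sum_{j<i}|H_{ij}|^2.
$$
Pad with zeros to dimension $q$ and extend periodically. The maximum principle gives (17), and
$$
H_{ij}=o_jT_{j+1}\cdots T_{i-1}f_i,\qquad 0\le j<i .
$$
For $\operatorname{Re}s\ge0$ it follows that $|H_{i,i-1}|\le\|f_i\|$ and, when $2^{l+1}\le i$,
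$$
\sum_{j:\ 2^l<i-j\le2^{l+1}}|H_{ij}(s)|\le2^{l/2}B_{i,l}(s)\,\|f_i(s)\|. \tag{22}
$$
Reversing the order of the indices gives $f_i'$ and $B_{i,l}'$ with the same properties for $j>i$. Stack $f_i$, $H_{ii}$ and $f_i'$ into a vector $F_i$, so that $\|F_i\|_{H_2}=\|H_i\|_{H_2}$.

Define $h_0$ by $2^{h_0+3}\le N<2^{h_0+4}$, and take $\sigma_k=2^{k-h_0}$. Suppose that
$$
N/4<i<3N/4,\qquad \sigma_k\le1/\rho . \tag{23}
$$
Let $\chi_j=\max\{0,1-\sigma_k|j-i|\}$. By (3), $(K\chi)_j=\sum_lK_{jl}(\chi_l-\chi_j)$ has modulus at most $2\rho^2\bar k\sigma_k$, and it vanishes for $|j-i|>2/\sigma_k$. Since $H_i(sI+K)\chi=\chi_i-\chi_0=1$,
$$
1\le C|s_k|\sum_{|j-i|\le2/\sigma_k}|H_{ij}(s_k)| .
$$
Use (22) and its mirror image for $0\le l\le h_0-k$, and put $h=k+l$. We obtain
$$
\frac{\sigma_k}{|s_k|}\le C\,\eta_{i,k}\,\zeta_{i,k}, \tag{24}
$$
where
$$
\eta_{i,k}=\sqrt{\sigma_k}\,\|F_i(s_k)\|,\qquad \zeta_{i,k}=\sqrt{\sigma_k}+\sum_{h=k}^{h_0}2^{(h-h_0)/2}\big(B_{i,h-k}+B'_{i,h-k}\big)(s_k).
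$$
Lemma 6 and Minkowski's inequality give
$$
\sum_{k=0}^{h_0}\mathsf A[\zeta_{i,k}^2]\le Cq. \tag{25}
$$

Let $\check F_i$ be the impulse response of $F_i$. By the Cauchy–Schwarz inequality with weight $t^{-1/2}e^{-\sigma_kt}$,
$$
\eta_{i,k}^2\le\sigma_k\Big(\int_0^\infty e^{-\sigma_kt}\|\check F_i(t)\|\,dt\Big)^2\le\sqrt\pi\int_0^\infty\sqrt{\sigma_kt}\;e^{-\sigma_kt}\|\check F_i(t)\|^2dt .
$$
The sum $\sum_k\sqrt{\sigma_kt}\,e^{-\sigma_kt}$ is bounded by an absolute constant. With (21), this gives
$$
\sum_{k=0}^{h_0}\mathsf A[\eta_{i,k}^2]\le CV. \tag{26}
$$

Finally, $\mathbb E|s_k|\le2\sigma_k$, so $\mathbb E[\sigma_k/|s_k|]\ge1/2$ by Jensen's inequality. For large $N$, (23) holds for at least $N/3$ values of $i$ and at least $h_0-\log_2\rho$ values of $k$. Take expectations in (24), sum over these pairs, and divide by $N$. The Cauchy–Schwarz inequality with (25) and (26) yields
$$
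\tfrac16(h_0-\log_2\rho)\le C\sqrt{qV}.
$$
Since $h_0>\log_2N-4$, the theorem follows. ∎

For the two models of Bamieh *et al.* (2012), the results are summarized below. The mistuned rows give the order of the least variance over admissible feedback, for any fixed range and gain large enough to admit (9).

| | $d=1$ | $d=2$ | $d=3$ | $d=4$ | $d\ge5$ |
|---|---|---|---|---|---|
| Consensus, spatially invariant | $N$ | $\log N$ | $1$ | $1$ | $1$ |
| Consensus, mistuned | $\log^2N$ | $1$ | $1$ | $1$ | $1$ |
| Vehicles, spatially invariant | $N^3$ | $N^2$ | $N$ | $\log N$ | $1$ |
| Vehicles, mistuned | $N^2$ | $N$ | between $\log N$ and $\log^4N$ | $1$ | $1$ |

## 4. Conclusions

Mistuning improves the coherence of static, local, relative feedback in every dimension in which the spatially invariant variance diverges. The design stores neighbor-driven integrators in the gaps between agents, so it needs no controller states. It is optimal in order for $d\ne2n-1$ and for consensus on a ring, where the optimum is $\log^2N$. The exact power of the logarithm for $n\ge2$ and $d=2n-1$ is not determined here. Our gains take both signs and reach beyond nearest neighbors, and the best orders under nonnegative or strictly nearest-neighbor gains are further questions.
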